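\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\Div{\operatorname{div}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Gaussian asymptotics for the Schrödinger-Langevin equation]{A short proof of Gaussian asymptotics for the Schrödinger-Langevin equation}
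\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chauleur showed that the density of a weak solution of the logarithmic Schrödinger-Langevin equation becomes Gaussian for large times: under uniform bounds it tends to a Gausson in the focusing case, and it spreads with a Gaussian profile in the defocusing case. We give short and self-contained proofs of both statements, in every dimension. In the focusing case, one bounded test function classifies the stationary states, vacuum included. In the defocusing case, we solve a constant-coefficient differential equation for the Fourier transform of the density, and the virial identity controls the error. The proofs also give strong convergence in the first case and convergence of the second moment in the second.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the behavior as $t\to+\infty$ of the Schrödinger-Langevin equation
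\begin{equation}\label{SL}
i\partial_t\psi+\frac12\Delta\psi=\lambda\psi\log(|\psi|^2)+\frac{\mu}{2i}\psi\log\left(\frac{\psi}{\psi^*}\right),\qquad x\in\R^d,
\end{equation}
where $d\geq1$, $\mu>0$ and $\lambda\neq0$. The model goes back to Nassar \cite{nassar}. Its last term involves the phase of $\psi$ and has no meaning at the zeros of $\psi$. One therefore works with $\rho=|\psi|^2$ and $J=\Im(\psi^*\nabla\psi)$. Writing $\rho=f^2$ and $J=f\Lambda$ with $f\geq0$, the system is
\begin{equation}\label{hydro}
\left\{\begin{aligned}
&\partial_t\rho+\Div J=0,\\
&\partial_tJ+\Div\T+\lambda\nabla\rho+\mu J=\tfrac14\nabla\Delta\rho,
\end{aligned}\right.
\qquad \T:=\Lambda\otimes\Lambda+\nabla f\otimes\nabla f.
\end{equation}
The main result of Chauleur \cite{chauleur} is that $\rho$ is asymptotically Gaussian. It consists of one theorem for each sign of $\lambda$, and we give a simpler proof of both.

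For $\lambda<0$, the proof in \cite{chauleur} shows that limit points of the density are stationary. It then takes them to be positive, divides by the density to reach a semilinear elliptic equation, and quotes the uniqueness of its positive solution \cite{davenia}. That theorem rests on moving planes and on uniqueness for a radial differential equation (see also \cite{troy}). A more direct classification was given recently by Ji, Shuai and Yang \cite{ji}. Once elliptic regularity and a strong maximum principle have shown that $f$ is smooth and positive, they use the identity
\begin{equation}\label{formal}
\Div\left(f^2\,\nabla(\partial_j\log f-2\lambda x_j)\right)=0
\end{equation}
and a cut-off argument. This is in the spirit of the Bakry-Émery method \cite{bakry} and of the Liouville theorem of \cite{bcn}. We use the same identity, and observe that it is the stationary momentum equation itself. Testing it against an arctangent, we never have to derive the elliptic equation, or to know beforehand that $f$ is smooth, bounded or positive.

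For $\lambda>0$, the proof in \cite{chauleur} follows Carles and Gallagher \cite{carles}, as do \cite{cch} and \cite{chauleur2}. One rescales space and time, derives an energy inequality for the new system, passes to the limit to obtain a Fokker-Planck equation, and quotes its convergence to equilibrium. When $\mu=0$, Ferriere \cite{ferriere} replaced the limit procedure by estimates on the Fokker-Planck kernel. We stay in the original variables and use no Fokker-Planck equation. The density solves a damped wave equation, whose low frequencies are explicit, as in Matsumura's classical work \cite{matsumura}. The key point is that a single nondecreasing function $R(t)$ measures both the error in Fourier variables and the excess of the second moment over that of the heat flow. The energy inequality forces $R(t)=o(t)$.

Section 2 contains the statements and the moment identity on which the proofs rely. Section 3 recovers the dynamics of Gaussian solutions, where an equation for $r\dot r$ replaces the monotonicity and concavity analysis of \cite{chauleur}. The two main theorems are proved in Section 4. Only textbook facts are used without proof.

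\section{First properties and main results}

Integrals without a domain are taken over $\R^d$, and $\R_+=[0,\infty)$. The letter $C$ denotes constants independent of time. We fix $\chi\in\mathcal C_0^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and put $\chi_n=\chi(\cdot/n)$. With the notation
\[
D=\int|\Lambda|^2,\qquad K=\int\left(|\Lambda|^2+|\nabla f|^2\right),\qquad H=\int\rho\log\rho,\qquad V=\int|x|^2\rho,
\]
the energy inequality for \eqref{hydro} reads
\begin{equation}\label{energy}
\frac12K(t)+\lambda H(t)+\mu\int_0^tD(s)\,ds\leq E_0.
\end{equation}
The entropy $H$ is finite when $f\in H^1$ and $V<\infty$. This follows from the embedding $H^1\subset L^{2+4/d}$ and the elementary bounds
\begin{equation}\label{zlogz}
-|x|^2z-e^{-|x|^2}\leq z\log z\leq\frac d2\,z^{1+2/d},\qquad z\geq0,\quad x\in\R^d.
\end{equation}

The expected behavior can be read on explicit solutions \cite[Theorem 2.1]{chauleur}. For these, $\frac1{2i}\log(\psi/\psi^*)$ means a continuous determination of the phase.

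\begin{theorem}\label{th_gauss}\textbf{(Gaussian behavior).}\\
Let $b_0\in\C\setminus\{0\}$ and $a_j\in\C$ with $\alpha_j=\Re a_j>0$. The datum $b_0\exp(-\frac12\sum_ja_jx_j^2)$ gives rise to a global solution of \eqref{SL} of the form
\begin{equation}\label{ansatz}
\psi(t,x)=b_0e^{i\phi(t)}\prod_{j=1}^d\frac1{\sqrt{r_j(t)}}\exp\left(-\frac{\alpha_jx_j^2}{2r_j(t)^2}+i\frac{\dot r_j(t)}{r_j(t)}\frac{x_j^2}2\right),
\end{equation}
with $\phi$ real and $r_j>0$. As $t\to+\infty$, for some positive constants $C_1,C_2,C_3$:
\begin{itemize}
\item if $\lambda<0$, then $r_j\to\sqrt{\alpha_j/(-2\lambda)}$, $\dot r_j\to0$ and $|\psi(t,x)|\to C_1e^{\lambda|x|^2}$;
\item if $\lambda>0$, then $r_j\sim2\sqrt{\lambda\alpha_jt/\mu}$, $\dot r_j\sim\sqrt{\lambda\alpha_j/(\mu t)}$, $\|\psi\|_{L^\infty}\sim C_2t^{-d/4}$ and $\|\nabla\psi\|_{L^2}\sim C_3t^{-1/2}$.
\end{itemize}
\end{theorem}

General solutions are understood as follows.

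\begin{definition}\label{weak}
A global \textbf{energy weak solution} of \eqref{hydro} with data $(\rho_0,J_0)\in L^1\times L^1$ is a pair $(\rho,J)=(f^2,f\Lambda)$, where $0\leq f\in L^\infty_\loc(\R_+;H^1)$ and $\Lambda\in L^2_\loc(\R_+;L^2)$, such that \eqref{energy} holds for some $E_0\in\R$ and almost every $t$, and
\begin{gather}
\int_0^\infty\!\!\int(\rho\,\partial_t\eta+J\cdot\nabla\eta)+\int\rho_0\,\eta(0)=0,\label{weak1}\\
\int_0^\infty\!\!\int\left(J\cdot(\partial_t\zeta-\mu\zeta)+\T:\nabla\zeta+\lambda\rho\Div\zeta-\tfrac14\rho\,\Delta\Div\zeta\right)+\int J_0\cdot\zeta(0)=0\label{weak2}
\end{gather}
for all scalar $\eta$ and vector-valued $\zeta$ in $\mathcal C_0^\infty(\R_+\times\R^d)$.
\end{definition}

The definition in \cite{chauleur}, modeled on \cite{antonelli}, also contains an irrotationality condition and asks that $\Lambda$ vanish in the vacuum. We need neither.

\begin{lemma}\label{moments}
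Let $(\rho,J)$ be such a solution, with $V\in L^\infty_\loc(\R_+)$. After a change on a null set of times, $\rho\in\mathcal C(\R_+;L^1)$ and $\rho(0)=\rho_0$. Let $\varphi$ be a test function, a polynomial of degree at most $2$, or $e^{-ix\cdot\xi}$. Then $m(t)=\int\varphi\rho(t)$ belongs to $W^{2,1}_\loc(\R_+)$ and
\begin{equation}\label{ode}
\dot m=\int J\cdot\nabla\varphi,\qquad \ddot m+\mu\dot m=\int\T:\nabla^2\varphi+\int\rho\left(\lambda\Delta\varphi-\tfrac14\Delta^2\varphi\right)
\end{equation}
almost everywhere. If $\nabla\varphi$ is bounded, then $\dot m(0)=\int J_0\cdot\nabla\varphi$.
\end{lemma}

\begin{proof}
For $\varphi\in\mathcal C_0^\infty$, the choice $\eta=h(t)\varphi$, $\zeta=h(t)\nabla\varphi$ gives \eqref{ode} and the initial values. By Rellich's theorem and the bound on $V$, for almost all $t$ in a bounded interval $\rho(t)$ lies in a fixed compact subset of $L^1$. On this set, convergence in distributions implies convergence in norm, so $\rho$ has a continuous representative. By Fatou's lemma, the local bound on $V$ then holds at every time.

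For the other $\varphi$, use $\chi_n\varphi$ and let $n\to\infty$, in the first identity integrated over $[0,t]$ and in \eqref{weak2}, taking $h(0)=0$ if $\nabla\varphi$ is unbounded. Dominated convergence applies because $(1+|x|^2)\rho$, $(1+|x|)J$ and $\T$ belong to $L^1_\loc(\R_+;L^1)$.
\end{proof}

We always use this representative of $\rho$. The choices $\varphi=1$ and $\varphi=x_j$ give
\begin{equation}\label{center}
\int\rho(t)=M:=\int\rho_0,\qquad\int x\rho(t)=\int x\rho_0+\frac{1-e^{-\mu t}}\mu\int J_0.
\end{equation}
We can now state the main results, which contain Theorems 2.6 and 2.10 of \cite{chauleur}.

\begin{assumption}\label{as_foc}\textbf{(Regularity and tightness in the focusing case).}\\
The pair $(\rho,J)$ is a global energy weak solution with $f\in L^\infty(\R_+;H^2)$ and $V\in L^\infty(\R_+)$.
\end{assumption}

\begin{theorem}\label{th_foc}\textbf{(Focusing case).}\\
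Let $\lambda<0$ and $\rho_0\neq0$, and suppose that Assumption \ref{as_foc} holds. Set
\[
\rho_\infty(x)=M\left(\frac{-2\lambda}\pi\right)^{d/2}e^{2\lambda|x-x_\infty|^2},\qquad Mx_\infty=\int x\rho_0+\frac1\mu\int J_0.
\]
Then $\sqrt{\rho(t)}\to\sqrt{\rho_\infty}$ in $H^1(\R^d)$ as $t\to+\infty$. In particular, $\rho(t)\to\rho_\infty$ strongly in $L^1(\R^d)$.
\end{theorem}

\begin{assumption}\label{as_def}\textbf{(Regularity in the defocusing case).}\\
The pair $(\rho,J)$ is a global energy weak solution with $V\in L^\infty_\loc(\R_+)$.
\end{assumption}

\begin{theorem}\label{th_def}\textbf{(Defocusing case).}\\
Let $\lambda>0$. The problem $\ddot\tau+\mu\dot\tau=2\lambda/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$ has a unique solution $\tau\in\mathcal C^\infty(\R_+)$, and $\tau(t)\sim2\sqrt{\lambda t/\mu}$. Under Assumption \ref{as_def}, the function $\tilde\rho(t,y)=\tau(t)^d\rho(t,\tau(t)y)$ satisfies, as $t\to+\infty$,
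\[
\tilde\rho(t)\rightharpoonup M\pi^{-d/2}e^{-|y|^2}\quad\text{weakly in }L^1(\R^d),\qquad\int|y|^2\tilde\rho(t)\to\frac{Md}2.
\]
\end{theorem}

\begin{remark}\textit{(Comparison of the statements)}\\
We have corrected three misprints in the arXiv version of \cite{chauleur}. The focusing limit is printed there with $\lambda$ in place of $2\lambda$, but $e^{\lambda|x|^2}$ is the profile of $\sqrt\rho$, as Theorem \ref{th_gauss} shows. The sign in front of $1/\mu$ in $x_\infty$ is dictated by \eqref{center}. The factor in $\tilde\rho$ must be $\tau^d$, not $\tau^{d/2}$, for the mass to be preserved.

The bounds of Assumption \ref{as_foc} are those used in \cite[Section 4.1]{chauleur}. In the defocusing case, the bound on $V$ is printed there as uniform in time. By \eqref{virial} below this would force $\rho=0$, so we only assume the local bound.
\end{remark}

\begin{remark}\label{scaling}\textit{(Normalization of the mass)}\\
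If $M=0$, then $\rho=0$. Otherwise $(\rho/M,J/M)$ is again a solution, with $E_0$ replaced by $E_0/M-\lambda\log M$. It is therefore enough to treat $M=1$.
\end{remark}

\section{Gaussian solutions}\label{sec_gauss}

\subsection{Propagation of Gaussian data}

For $\psi=fe^{iS}$ with $f>0$, equation \eqref{SL} is equivalent to
\[
\partial_t(f^2)+\Div(f^2\nabla S)=0,\qquad\partial_tS+\frac12|\nabla S|^2+\mu S+\lambda\log f^2=\frac{\Delta f}{2f}.
\]
The function \eqref{ansatz} satisfies the first equation identically. In the second, the terms independent of $x$ give a linear differential equation for $\phi$, which we solve with $\phi(0)=0$. As in \cite{chauleur}, the coefficient of $x_j^2$ gives
\begin{equation}\label{eqr}
\ddot r+\mu\dot r=\frac br+\frac c{r^3},\qquad r(0)=1,
\end{equation}
for $r=r_j$, with $b=2\lambda\alpha_j$, $c=\alpha_j^2$ and $\dot r(0)=-\Im a_j$. The function $\tau$ corresponds to $b=2\lambda>0$ and $c=0$.

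In all these cases $U(r)=c/(2r^2)-b\log r$ tends to $+\infty$ as $r\to0$, and $\mathcal E=\frac12\dot r^2+U(r)$ satisfies $\dot{\mathcal E}=-\mu\dot r^2$. So $r$ stays away from $0$. The right-hand side of \eqref{eqr} is then bounded, hence so is $\dot r$, and the solution is global.

\subsection{Focusing case}

If $b<0$, then $U\to+\infty$ at infinity as well, and $(r,\dot r)$ remains in a compact subset of $(0,\infty)\times\R$. Its limit set is invariant and $\mathcal E$ is constant on it, so this set consists of equilibria. The only equilibrium is $(\sqrt{-c/b},0)$, which is therefore the limit of $(r,\dot r)$.

\subsection{Defocusing case}

Let $b>0$. By Duhamel's formula, $\dot u+\mu u\to\ell$ implies $u\to\ell/\mu$, and $\dot u+\mu u\geq\ell$ implies $\liminf u\geq\ell/\mu$. Now $v=r\dot r$ satisfies
\[
\dot v+\mu v=b+\dot r^2+\frac c{r^2}\geq b.
\]
Thus $\liminf v>0$ and $r\to\infty$. Then \eqref{eqr} gives $\dot r\to0$, and the last display gives $v\to b/\mu$. Hence
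\[
r^2\sim\frac{2bt}\mu,\qquad\dot r=\frac vr\sim\sqrt{\frac b{2\mu t}}.
\]
This proves the assertions on $\tau$ in Theorem \ref{th_def}. It also completes the proof of Theorem \ref{th_gauss}, since
\[
\|\psi\|_{L^\infty}=|b_0|\prod_jr_j^{-1/2},\qquad\|\nabla\psi\|_{L^2}^2=\|\psi(0)\|_{L^2}^2\sum_j\frac1{2\alpha_j}\left(\frac{\alpha_j^2}{r_j^2}+\dot r_j^2\right).
\]

\section{Long-time behavior}

By Remark \ref{scaling}, we assume from now on that $M=1$.

\subsection{Focusing case}

Besides the chain rule, we use three standard facts about functions $u,v\in W^{1,1}_\loc(\R^d)$ (see \cite[Chapter 7]{gt} and \cite[Theorem 2.1.4]{ziemer}):
\begin{itemize}
\item $\nabla(uv)=u\nabla v+v\nabla u$ whenever $uv$ and the right-hand side are locally integrable;
\item $\nabla u=0$ almost everywhere on $\{u=0\}$;
\item $u$ has a representative which is locally absolutely continuous on almost every line parallel to an axis, and whose classical and weak partial derivatives agree almost everywhere.
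\end{itemize}

\begin{proposition}\label{rigidity}
Let $\lambda<0$ and let $0\leq f\in H^2(\R^d)$ satisfy, in the sense of distributions,
\begin{equation}\label{stat}
\Div(\nabla f\otimes\nabla f)+\lambda\nabla(f^2)=\tfrac14\nabla\Delta(f^2).
\end{equation}
Then $f=Ae^{\lambda|x-x_0|^2}$ for some $A\geq0$ and $x_0\in\R^d$.
\end{proposition}

\begin{proof}
Let $w=\nabla f-2\lambda xf\in H^1_\loc$. Fix $j$ and set
\[
X=f\nabla w_j-w_j\nabla f=f\nabla\partial_jf-\partial_jf\,\nabla f-2\lambda f^2e_j\in L^1(\R^d).
\]
The $j$-th component of \eqref{stat} says that $\Div X=0$, which is \eqref{formal} without any division by $f$. We test it against $\arctan(w_j/f)$.

\smallskip
\underline{Step 1:} \textit{$\int X\cdot\nabla\theta=0$ for every compactly supported $\theta\in H^1\cap L^\infty$ with $(f+|\partial_jf|)\nabla\theta\in L^2$.}

We have $\Div(\nabla f\otimes\nabla f)=\Delta f\,\nabla f+\frac12\nabla|\nabla f|^2$ and $\Delta(f^2)=2f\Delta f+2|\nabla f|^2$. So \eqref{stat} can be written
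\[
\nabla P=2\Delta f\,\nabla f,\qquad P:=(\Delta f-2\lambda f)f.
\]
In particular $P\in W^{1,1}$. By the product rule, $\theta f$ and $\theta\partial_jf$ are in $H^1$, and $\theta P\in W^{1,1}$. Therefore
\begin{align*}
\int X\cdot\nabla\theta&=\int\left(\nabla\partial_jf\cdot\nabla(\theta f)-\nabla f\cdot\nabla(\theta\partial_jf)-2\lambda f^2\partial_j\theta\right)\\
&=\int\left(\Delta f\,\partial_j(\theta f)+\theta\,\Delta f\,\partial_jf-2\lambda f^2\partial_j\theta\right)=\int\partial_j(\theta P)=0.
\end{align*}

\underline{Step 2:} \textit{$X=0$.}

For $\eps>0$, let
\[
\theta_\eps=\arctan\frac{w_j}{f+\eps},\qquad\text{so that}\qquad\nabla\theta_\eps=\frac{(f+\eps)\nabla w_j-w_j\nabla f}{(f+\eps)^2+w_j^2}.
\]
With $N=(|\nabla f|^2+|\nabla w_j|^2)^{1/2}\in L^2_\loc$, the Cauchy-Schwarz inequality gives
\[
(f^2+w_j^2)^{1/2}|\nabla\theta_\eps|\leq N,\qquad|X\cdot\nabla\theta_\eps|\leq N^2.
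\]
By the first bound, Step 1 applies to $\theta=\chi_n\theta_\eps$. Since $|\theta_\eps|\leq\pi/2$,
\[
\int\chi_nX\cdot\nabla\theta_\eps=-\int\theta_\eps X\cdot\nabla\chi_n\leq\frac{\pi}{2n}\|\nabla\chi\|_{L^\infty}\|X\|_{L^1}.
\]
By the second bound and dominated convergence, the left-hand side tends to $\int_{\{X\neq0\}}\chi_n|X|^2/(f^2+w_j^2)$ as $\eps\to0$. Letting $n\to\infty$, we find $X=0$ almost everywhere.

\smallskip
\underline{Step 3:} \textit{conclusion.}

Let $q=w/f$ where $f>0$, and $q=0$ elsewhere. On almost every line parallel to $e_k$, the functions $f$ and $w$ are locally absolutely continuous, and $f\partial_kw=w\,\partial_kf$ by Step 2. Let $I$ be a maximal interval of such a line on which $f>0$. Then $q$ is constant on $I$, and $\partial_k\log f=q_k+2\lambda x_k$ shows that $\log f$ is a polynomial on $I$. So $f$ cannot vanish at a finite endpoint, and $I$ is the whole line. If there is no such interval, $q=0$ on the line.

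Thus $q$ is constant on almost every line parallel to an axis. The bounded functions $\arctan q_j$ then have zero distributional gradient, so $q$ equals a constant almost everywhere. Call it $-2\lambda x_0$. We obtain $\nabla f=2\lambda(x-x_0)f$ almost everywhere, including on $\{f=0\}$, and $fe^{-\lambda|x-x_0|^2}$ is constant.
\end{proof}

What remains is the usual argument on limit points, as in \cite{chauleur}.

\begin{proof}[Proof of Theorem \ref{th_foc}]
By Lemma \ref{moments}, $f\in\mathcal C(\R_+;L^2)$, so the bounds of Assumption \ref{as_foc} hold at every time. The orbit $\{f(t)\}_{t\geq0}$ is relatively compact in $L^2$ by Rellich's theorem and the bound on $V$, hence in $H^1$ by interpolation. By \eqref{zlogz}, $H$ is bounded, and \eqref{energy} gives $\int_0^\infty D<\infty$.

Suppose that $t_n\to\infty$ and $f(t_n)\to f_*$ in $H^1$. Then
\begin{equation}\label{small}
\left(\int_{t_n}^{t_n+1}\|J\|_{L^1}\,dt\right)^2\leq\int_{t_n}^{t_n+1}D\,dt\longrightarrow0.
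\end{equation}
For each $s\in[0,1]$, the first identity in \eqref{ode} now shows that $\rho(t_n+s)\to f_*^2$ in distributions. By compactness, $f(t_n+s)\to f_*$ in $H^1$. In \eqref{weak2}, take $\zeta=h(t-t_n)Z(x)$, where $h\in\mathcal C_0^\infty(0,1)$ has integral $1$ and $Z\in\mathcal C_0^\infty(\R^d;\R^d)$. The terms containing $J$ or $\Lambda$ tend to $0$ by \eqref{small}. Dominated convergence in the other terms shows that $f_*$ solves \eqref{stat}.

By Proposition \ref{rigidity}, $f_*^2=A^2e^{2\lambda|x-x_0|^2}$. Since $\rho(t_n)\to f_*^2$ in $L^1$ and $V$ is bounded, both identities in \eqref{center} pass to the limit, and they give $f_*^2=\rho_\infty$. The relatively compact orbit thus has the single limit point $\sqrt{\rho_\infty}$ as $t\to+\infty$.
\end{proof}

\subsection{Defocusing case}

Let $\lambda>0$ and $\kappa=\lambda/\mu$, and suppose that Assumption \ref{as_def} holds. The function
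\[
R(t)=\int_0^t\left(1-e^{-\mu(t-s)}\right)K(s)\,ds
\]
is nonnegative and nondecreasing. With $\varphi=|x|^2$, \eqref{ode} is the virial identity $\ddot V+\mu\dot V=2K+2\lambda d$. Solving it, we get
\begin{equation}\label{virial}
V(t)=2d\kappa t+\frac2\mu R(t)+O(1),\qquad t\geq0.
\end{equation}

\begin{lemma}\label{key}
We have $R(t)=o(t)$ as $t\to+\infty$, and $H(t)+\frac d2\log(1+t)\leq C$ for almost every $t$.
\end{lemma}

\begin{proof}
We expand $\int|\Lambda-\frac{xf}{2(1+t)}|^2\geq0$, as in the proof of Hardy's inequality. Since $\dot V=2\int x\cdot J$,
\[
D\geq\frac{\dot V}{2(1+t)}-\frac V{4(1+t)^2}=\frac d{dt}\left(\frac V{2(1+t)}\right)+\frac V{4(1+t)^2}.
\]
Insert this in \eqref{energy}, use \eqref{virial} in the last term, and drop $K/2$. For almost every $t$,
\begin{equation}\label{main}
\lambda\left[H(t)+\frac d2\log(1+t)+\frac{V(t)}{2\kappa(1+t)}\right]+\frac12\int_0^t\frac{R(s)}{(1+s)^2}\,ds\leq C.
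\end{equation}
As $V,R\geq0$, the bound on $H$ follows. Up to the additive constant $\frac d2\log(2\pi\kappa)$, the bracket equals $\int\rho\log(\rho/g)$, where $g$ is the centered Gaussian probability density with covariance $\kappa(1+t)\,\mathrm{Id}$. This integral is nonnegative by Jensen's inequality. Hence $R(s)/(1+s)^2$ is integrable on $\R_+$, and since $R$ is nondecreasing,
\[
\frac{R(t)}{1+t}\leq\int_t^\infty\frac{R(s)}{(1+s)^2}\,ds\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_def}]
We know from Section \ref{sec_gauss} that $\tau^2\sim4\kappa t$. So \eqref{virial} and Lemma \ref{key} give
\[
\int|y|^2\tilde\rho=\frac V{\tau^2}\longrightarrow\frac d2,\qquad\int\tilde\rho\log\tilde\rho=H+d\log\tau\leq C.
\]
By \eqref{zlogz}, $\int\tilde\rho\,(1+|y|^2+|\log\tilde\rho|)\leq C$ for almost every $t$, and then for every $t$ by continuity and Fatou's lemma. The family $\{\tilde\rho(t)\}_{t\geq0}$ is thus bounded, tight and equi-integrable. By the Dunford-Pettis theorem, every sequence in it has a subsequence converging weakly in $L^1$. It only remains to compute the pointwise limit of its Fourier transform.

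Let $m(t)=\hat\rho(t,\xi)=\int e^{-ix\cdot\xi}\rho(t)$. By Lemma \ref{moments},
\[
\ddot m+\mu\dot m+\left(\lambda|\xi|^2+\tfrac14|\xi|^4\right)m=F,\qquad|F|\leq|\xi|^2K,\qquad m(0)=1,\qquad|\dot m(0)|\leq|\xi|\,\|J_0\|_{L^1}.
\]
For small $\xi$, the characteristic roots are $-p$ and $p-\mu$, where $0\leq p\leq\mu/4$ and $p=\kappa|\xi|^2+O(|\xi|^4)$. Hence
\[
m(t)=e^{-pt}+(\dot m(0)+p)\,G(t)+\int_0^tG(t-s)F(s)\,ds,\qquad G(t)=\frac{e^{-pt}-e^{(p-\mu)t}}{\mu-2p}.
\]
Since $0\leq G(t)\leq\frac2\mu(1-e^{-\mu t})$, we obtain, for all small $\xi$ and all $t\geq0$,
\[
\left|\hat\rho(t,\xi)-e^{-pt}\right|\leq C\left(|\xi|+|\xi|^2R(t)\right),
\]
with $C$ independent of $\xi$. Fix $k\in\R^d$ and take $\xi=k/\tau(t)$. The right-hand side tends to $0$ by Lemma \ref{key}, and $pt\to|k|^2/4$. Therefore
\[
\int e^{-iy\cdot k}\tilde\rho(t,y)\,dy=\hat\rho\left(t,\frac k{\tau(t)}\right)\longrightarrow e^{-|k|^2/4}.
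\]
This is the Fourier transform of $\pi^{-d/2}e^{-|y|^2}$, which is thus the only weak limit point of $\tilde\rho(t)$ as $t\to+\infty$.
\end{proof}

\begin{remark}
Inequality \eqref{main} plays the role of the rescaled energy inequality of \cite{carles,chauleur}, with the explicit velocity $x/(2(1+t))$ in place of $\dot\tau x/\tau$. Its proof uses only \eqref{energy} and the virial identity. It therefore applies, with $K=D$, to the damped isothermal Euler system. For that system, the convergence of the second moment is obtained in \cite[Proposition 2.5]{chauleur2} under the extra assumption that the rescaled kinetic energy tends to $0$. By \eqref{virial} and Lemma \ref{key}, this assumption can be dropped.
\end{remark}

\end{document}
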